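\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Pretty good quantum state transfer between cospectral nodes\\ via integer potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when a potential on two nodes of a graph can induce pretty good state transfer between them. The nodes must be cospectral, and the only further obstruction is a certain common decomposition of two rational functions. When the obstruction is absent, every transcendental potential works, and so do all but finitely many integers. We also show that any cospectral pair in a connected graph acquires pretty good state transfer, with no potential or edge weights, once a suitable graph is attached at each of the two nodes. This strengthens the results of Eisenberg, Kempton and Lippner and answers their three questions.
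\end{abstract}

\section{Introduction}

A network of coupled spins can serve as a channel for quantum information: an excitation is created at one node, evolves freely, and is read out at another. This scheme was proposed by Bose~\cite{Bose}. Few networks deliver the excitation with probability exactly one, so it is natural to ask only that the probability come arbitrarily close to one~\cite{Godsil,VZ}. Even this is a delicate arithmetic property. For a uniform chain, for instance, it depends on the prime factorization of the number of spins plus one~\cite{GKSS}.

We consider $XX$ couplings along the edges of a graph $G$, together with a static magnetic field. On the single-excitation subspace the Hamiltonian is then a real symmetric matrix $M=A+D$, where $A$ is the adjacency matrix of $G$ and the diagonal matrix $D$ is called the \emph{potential}.

\begin{definition}
A real symmetric matrix $M$ has \emph{pretty good state transfer} (PGST) between distinct indices $u$ and $v$ if $\sup_{t>0}|\exp(itM)_{u,v}|=1$.
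\end{definition}

PGST requires $u$ and $v$ to be \emph{cospectral}, meaning that deleting either one leaves the same characteristic polynomial. Kempton, Lippner and Yau~\cite{KLY} used transcendental potentials to induce PGST in paths and other graphs with an involution, and strongly regular graphs were treated in~\cite{GGKL}. Eisenberg, Kempton and Lippner~\cite{EKL} removed the need for symmetry. They showed that any cospectral pair can be given PGST by gluing a path between the two nodes and adding a transcendental potential. Their main tool is a sufficient condition on two factors $P_+,P_-$ of the characteristic polynomial: both should be irreducible, and their ratios of trace to degree should differ. They left three questions open. Can the potential be taken algebraic, or even rational? If no potential on a cospectral pair induces PGST, must the graph have a fixed-point-free involution with an odd number of orbits? In their example of such a graph, can a potential on other nodes help?

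Subsequently van Bommel~\cite{vB} showed that factors of $P_+$ and $P_-$ with odd degrees and equal ratios rule out PGST. Kirkland and van Bommel~\cite{KvB} found a dense subset of $[1,\infty)$ consisting of potentials that fail on the ends of a given path, so one cannot simply round a transcendental potential. R\"ontgen et al.~\cite{Rontgen} turned the criterion of~\cite{EKL} into a procedure for designing weighted networks. The transcendental method has been extended to fractional revival~\cite{DKL}, and to edge weights and rooted products~\cite{BKLSTW,BTT}. It is also known that the fidelity can tend to one as the potential tends to infinity~\cite{LLY,KvB}, but this does not give PGST for any fixed potential.

In this paper we replace the sufficient condition of~\cite{EKL} by a necessary and sufficient one, and we remove the transcendence. Theorem~\ref{thm:main} gives a dichotomy for every cospectral pair in a graph. Either no potential on $u$ and $v$ induces PGST, or else all transcendental values do, as do all but finitely many integers and all but finitely many dyadic rationals in any bounded interval. A decomposition property of two rational functions (Definition~\ref{def:obstructed}) decides which case occurs.

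We then give three constructions. After adding or deleting at most one edge, any cospectral pair has PGST for every integer potential beyond an explicit bound (Corollary~\ref{cor:edge}). On a path of any length, potential $3$ at the endpoints suffices (Theorem~\ref{thm:path}). Finally, any cospectral pair in a connected graph can be given PGST inside a larger simple unweighted graph, with no potential and no new path between the two nodes (Theorem~\ref{thm:nopot}). Theorem~\ref{thm:main} answers the first question above, and Section~\ref{sec:examples} answers the other two.

The main point of the proof is that when the potential is large, in any absolute value, each of $P_+$ and $P_-$ has exactly one large root. The Galois orbit of this pair of roots controls all integer relations among the eigenvalues, including those about which the field trace says nothing. Some of the ingredients are classical. The use of a single dominant absolute value comes from the work of Runge and Sprind\v{z}uk on Diophantine equations and Hilbert irreducibility (see~\cite{Sprindzuk}), and Lemma~\ref{lem:irred} is a simple case of that method. For the Galois-theoretic approach to linear relations among roots see~\cite{Girstmair}. The link between block systems and functional decomposition goes back to Ritt~\cite{Ritt}.

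\section{Preliminaries}

Throughout, $M$ is a real symmetric matrix with index set $V$, and $u,v\in V$ are distinct. As in~\cite{EKL}, $\phi_M$ is the characteristic polynomial, $M_U$ is obtained by deleting the rows and columns in $U\subset V$, and $D_U$ is the diagonal $0/1$ matrix supported on $U$. The trace $\Tr p$ of a polynomial $p$ is the sum of its roots.

\begin{definition}
A rational function $f\in\C(x)$ is \emph{normalized} if $f(x)-x$ is bounded as $x\to\infty$. Equivalently, $f=p/q$ where $p,q$ are monic and coprime and $\deg p=\deg q+1$. We set $\deg f=\deg p$ and $\Tr f=\Tr p$.
\end{definition}

The solutions of $f(x)=y$ are the roots of $p-yq$. This polynomial is monic of degree $\deg f$, is coprime to $q$, and satisfies
\begin{equation}\label{eq:fiber}
\Tr(p-yq)=\Tr f+y.
\end{equation}
If $g$ and $h$ are normalized then so is $g\circ h$. Applying \eqref{eq:fiber} to $h$ at each zero of $g$ gives
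\begin{equation}\label{eq:comp}
\deg(g\circ h)=\deg g\cdot\deg h,\qquad \Tr(g\circ h)=\Tr g+\deg g\cdot\Tr h.
\end{equation}

\subsection{Cospectral nodes}

Put $u,v$ first, and write
\[
M=\begin{pmatrix}M_0&B^T\\ B&M_{uv}\end{pmatrix},\qquad S(x)=xI-M_0-B^T(xI-M_{uv})^{-1}B.
\]
The inverse of the Schur complement $S(x)$ is the $\{u,v\}$ block of $(xI-M)^{-1}$, which has diagonal entries $\phi_{M_u}/\phi_M$ and $\phi_{M_v}/\phi_M$. So $u$ and $v$ are cospectral if and only if $S_{u,u}=S_{v,v}$. In that case $e_\pm=(e_u\pm e_v)/\sqrt2$ are eigenvectors of $S(x)$, with eigenvalues
\[
f_\pm=S_{u,u}\pm S_{u,v}.
\]
This is the description of cospectrality by isospectral reduction from~\cite{KSSW}, which was applied to PGST in~\cite{Rontgen}. We record the facts we need.

\begin{lemma}\label{lem:f}
Let $u,v$ be cospectral for $M$, and let the entries of $M$ lie in a field $\F\le\R$.
\begin{enumerate}
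\item The functions $f_\pm=p_\pm/q_\pm$ are normalized and lie in $\F(x)$. Each has the form $x-a-\sum_\theta w_\theta/(x-\theta)$, where $w_\theta>0$ and $\theta$ runs over some of the eigenvalues of $M_{uv}$.
\item $p_\pm$ is the minimal polynomial of $M$ relative to $e_u\pm e_v$. In particular its roots are simple, and $\deg p_++\deg p_-\le|V|$.
\item If $M$ has integer entries then $p_\pm,q_\pm\in\Z[x]$.
\item For real $Q$, the indices $u,v$ are cospectral for $M+QD_{uv}$. The functions of this matrix are $f_\pm-Q$, with numerators $P_\pm=p_\pm-Qq_\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from $f_\pm=e_\pm^TS(x)e_\pm$ and the spectral decomposition of $M_{uv}$. If $E_\lambda$ are the spectral projections of $M$, then $1/f_\pm=\sum_\lambda\|E_\lambda e_\pm\|^2/(x-\lambda)$. Hence $p_\pm$ is the product of $x-\lambda$ over those $\lambda$ with $E_\lambda e_\pm\ne0$, which is the relative minimal polynomial. Since $e_+^T(xI-M)^{-1}e_-=0$, the invariant subspaces generated by $e_+$ and $e_-$ are orthogonal, which gives the degree bound. For part 3, $p_\pm$ and $q_\pm$ are monic rational divisors of $\phi_M$ and $\phi_{M_{uv}}$. Finally, adding $QD_{uv}$ replaces $S$ by $S-QI$.
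\end{proof}

\subsection{Pretty good state transfer}

The next definitions apply to any pair of normalized functions $f_\pm=p_\pm/q_\pm$, whether or not it comes from a matrix. We write $n_\pm=\deg f_\pm$ and $\tau_\pm=\Tr f_\pm$. For a complex number or an indeterminate $Q$, let $\lambda_1,\dots,\lambda_{n_+}$ and $\mu_1,\dots,\mu_{n_-}$ be the roots of $P_+=p_+-Qq_+$ and $P_-=p_--Qq_-$, listed with multiplicity.

\begin{definition}
We call $Q$ \emph{good} for $(f_+,f_-)$ if $\sum_i\ell_i$ is even for all integers $\ell_i,m_j$ with
\begin{equation}\label{eq:relation}
\sum_i\ell_i\lambda_i+\sum_jm_j\mu_j=0,\qquad \sum_i\ell_i+\sum_jm_j=0.
\end{equation}
\end{definition}

The standard criterion for PGST, a consequence of Kronecker's theorem, now reads as follows.

\begin{lemma}[{\cite[Theorem 2]{BCGS}}; see {\cite[Lemma 2.10]{EKL}}]\label{lem:kron}
If $M$ has PGST between $u$ and $v$, then they are cospectral. If they are cospectral and $Q\in\R$, then $M+QD_{uv}$ has PGST between them if and only if $Q$ is good for $(f_+,f_-)$.
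\end{lemma}

The criterion is usually stated with the added condition of strong cospectrality, which says that $P_+$ and $P_-$ share no root. This is automatic for good $Q$, since $\lambda_i-\mu_j=0$ would be a relation with odd sum.

The following is the trace argument of~\cite{KLY} and \cite[Theorem 2.11]{EKL}.

\begin{lemma}\label{lem:trace}
Suppose $P_+$ and $P_-$ are irreducible over a field $K$ containing their coefficients, and let $\Gamma$ be the Galois group of $P_+P_-$ over $K$. For integers $\ell_i,m_j$, the average over $\Gamma$ of $\sum\ell_i\lambda_i+\sum m_j\mu_j$ is
\[
\frac{Q+\tau_+}{n_+}\sum_i\ell_i+\frac{Q+\tau_-}{n_-}\sum_jm_j.
\]
In particular, $Q$ is good if $(Q+\tau_+)/n_+\ne(Q+\tau_-)/n_-$.
\end{lemma}

\begin{proof}
The group is transitive on the roots of each polynomial, so the formula follows from \eqref{eq:fiber}. When the two ratios differ, \eqref{eq:relation} forces $\sum\ell_i=0$.
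\end{proof}

\begin{definition}\label{def:obstructed}
A pair of normalized functions is \emph{balanced} if the two have the same degree and the same trace. The pair $(f_+,f_-)$ is \emph{obstructed} if
\[
f_+=g\circ h_+\quad\text{and}\quad f_-=g\circ h_-
\]
for some normalized $g,h_+,h_-$ such that $(h_+,h_-)$ is balanced and of odd degree.
\end{definition}

\begin{remark}\label{rem:obstructed}
By \eqref{eq:comp}, an obstructed pair is balanced. A balanced pair of odd degree is obstructed, with $g(x)=x$. A normalized function of degree one is determined by its trace, so if $f_+\ne f_-$ then an obstruction needs $\deg h_\pm\ge3$. In particular, distinct functions whose common degree is a power of two are never obstructed. For a connected graph we always have $f_+\ne f_-$, because $1/f_+-1/f_-=2\sum_k(A^k)_{u,v}\,x^{-k-1}$.
\end{remark}

\section{Diagonal perturbation}

This section is devoted to our main result.

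\begin{theorem}\label{thm:main}
Let $M$ be a symmetric matrix with entries in $\F\le\R$, and let $u,v$ be cospectral.
\begin{enumerate}
\item If $(f_+,f_-)$ is obstructed, then no potential supported on $\{u,v\}$ induces PGST between $u$ and $v$.
\item If it is not obstructed, then $M+QD_{uv}$ has PGST between $u$ and $v$ for every real $Q$ that is transcendental over $\F$, or algebraic of degree greater than $n_+!\,n_-!$ over $\F$.
\item If it is not obstructed and $\F=\QQ$, then $M+QD_{uv}$ has PGST between $u$ and $v$ for all but finitely many integers $Q$. The same holds, in any bounded interval, for all but finitely many rationals $Q$ whose denominator is a prime power.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For any two nodes $u,v$ of a simple graph, the following are equivalent:
\begin{enumerate}
\item Some real potential supported on $\{u,v\}$ induces PGST between them.
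\item The nodes are cospectral and $(f_+,f_-)$ is not obstructed.
\item For all but finitely many integers $Q$, the potential $QD_{uv}$ induces PGST between them.
\end{enumerate}
\end{corollary}

We will derive both from a statement about rational functions, whose extra generality is needed in Section~\ref{sec:nopot}. The proofs are in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:alg}
Let $f_\pm=p_\pm/q_\pm$ be normalized functions with coefficients in a field $\F\le\C$.
\begin{enumerate}
\item If $(f_+,f_-)$ is obstructed, then no $Q\in\C$ is good.
\item If it is not obstructed, then every $Q\in\C$ that is not good is algebraic of degree at most $n_+!\,n_-!$ over $\F$.
\item If it is not obstructed and $p_\pm,q_\pm\in\Z[x]$, then all but finitely many integers are good. For each $R>0$, so are all but finitely many rationals in $[-R,R]$ with prime power denominator.
\end{enumerate}
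\end{theorem}

\subsection{Large potentials}

Fix $f_\pm$ and $R$, and put $N=n_++n_-$. We treat three settings at once. Each consists of a field $K$, an element $Q\in K$, and an absolute value on $K$.
\begin{itemize}
\item[(T)] $K=\C(T)$, $Q=T$ is an indeterminate, and $|a/b|=(N^2+1)^{\deg a-\deg b}$ for nonzero $a,b\in\C[T]$.
\item[(Z)] $K=\QQ$, $Q$ is an integer, and $|\cdot|$ is the usual absolute value.
\item[(P)] $K=\QQ$, $Q\in[-R,R]$ has denominator $r^e$ in lowest terms, with $r$ prime and $e\ge1$, and $|\cdot|$ is the $r$-adic absolute value. Thus $|Q|=r^e$. The prime may vary with $Q$.
\end{itemize}
In (Z) and (P) we assume $p_\pm,q_\pm\in\Z[x]$. In these two settings only finitely many $Q$ have $|Q|$ below a given bound, so we are free to take $|Q|$ large. Let $L$ be the splitting field of $P_+P_-$ over $K$, taken inside $\C$ when $K=\QQ$, and let $\Gamma$ be its Galois group. Fix an extension of $|\cdot|$ to $L$.

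\begin{lemma}\label{lem:large}
There is a constant $C\ge1$ independent of $Q$ such that, after renumbering the roots,
\[
|\lambda_1-Q|\le C,\qquad|\mu_1-Q|\le C,\qquad|\lambda_i|\le C,\quad|\mu_j|\le C\quad(i,j\ge2).
\]
In {\rm(Z)} this holds for large $|Q|$. In {\rm(T)} and {\rm(P)} it always holds, with $C=1$.
\end{lemma}

\begin{proof}
We consider $P_+$, the other case being identical. Since $\lambda_1-Q=\tau_+-\sum_{i\ge2}\lambda_i$, it is enough to bound all roots but one. In (Z), take a circle enclosing the roots of $q_+$. By Rouch\'e's theorem, $q_+-p_+/Q$ has $n_+-1$ roots inside it when $|Q|$ is large.

In (T) and (P) the absolute value is non-archimedean, and the coefficients of $p_+,q_+$ have absolute value at most $1<|Q|$. The largest absolute value of a coefficient of $P_+$ is therefore $|Q+\tau_+|=|Q|$. By Gauss's lemma, $\prod_i\max(1,|\lambda_i|)=|Q|$. As $|\sum_i\lambda_i|=|Q|$, some root has absolute value at least $|Q|$, and so the others have absolute value at most $1$.
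\end{proof}

We use this numbering from now on, and we assume $|Q|>N^2C$. In (T) this holds by our choice of absolute value. Call $z\in L$ \emph{small} if $|z|\le NC$ in setting (Z), or if $|z|\le1$ in settings (T) and (P).

\begin{lemma}\label{lem:finite}
In {\rm(Z)} and {\rm(P)} there is a finite set $\Omega\subset\C$, independent of $Q$, that contains every sum $z=\sum_{i\in I}\lambda_i-\sum_{j\in J}\mu_j$ all of whose conjugates are small.
\end{lemma}

\begin{proof}
In (Z), $z$ is an algebraic integer whose complex conjugates are bounded by assumption. In (P), $z$ is integral over $\Z[1/r]$. The coefficients of its minimal polynomial thus lie in $\Z[1/r]$ and have $r$-adic absolute value at most $1$, so they are integers. The complex conjugates of $z$ are again bounded independently of $Q$, because $Q\in[-R,R]$ and $P_\pm$ are monic. In both settings the minimal polynomial of $z$ has degree at most $n_+!\,n_-!$ and bounded integer coefficients, which leaves finitely many possibilities.
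\end{proof}

\begin{lemma}\label{lem:irred}
The polynomials $P_\pm$ are irreducible over $K$ in {\rm(T)}, and for all but finitely many $Q$ in {\rm(Z)} and {\rm(P)}.
\end{lemma}

\begin{proof}
In (T), $P_\pm$ is linear in $T$ with coprime coefficients, so Gauss's lemma applies. In the other settings, suppose $P_+$ is reducible. Then some irreducible factor has all its roots among $\lambda_2,\dots,\lambda_{n_+}$. Such a root $\lambda$ lies in $\Omega$ by Lemma~\ref{lem:finite}, and it determines $Q=f_+(\lambda)$. The same applies to $P_-$.
\end{proof}

\subsection{Blocks}

Assume now that $P_\pm$ are irreducible. Form a bipartite graph with the $\lambda_i$ on one side and the $\mu_j$ on the other, by joining $\sigma\lambda_1$ to $\sigma\mu_1$ for every $\sigma\in\Gamma$. We call its connected components \emph{blocks}. Let $(I_b,J_b)$, $b=1,\dots,s$, be their index sets, with $\lambda_1$ and $\mu_1$ in the first block. The graph has no isolated vertices and $\Gamma$ is transitive on its edges, so $\Gamma$ permutes the blocks transitively. Hence $|I_b|=n_+/s$ and $|J_b|=n_-/s$. Define
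\[
z_b=\sum_{i\in I_b}\lambda_i-\sum_{j\in J_b}\mu_j.
\]
These elements form a single orbit of $\Gamma$. By Lemma~\ref{lem:large} they are all small, since the two large roots occur only in $z_1$, and with opposite signs.

\begin{lemma}\label{lem:blocks}
Suppose that all $z_b$ vanish. If integers $\ell_i,m_j$ satisfy $\sum\ell_i\lambda_i+\sum m_j\mu_j=0$, then there are integers $c_b$ with $\ell_i=c_b$ for $i\in I_b$ and $m_j=-c_b$ for $j\in J_b$. In particular, $\sum\ell_i$ is a multiple of $|I_1|$.
\end{lemma}

\begin{proof}
Label the vertex $\lambda_i$ by $\ell_i$ and the vertex $\mu_j$ by $-m_j$. By subtracting integer multiples of the relations $z_b=0$, we may assume that each block contains a vertex labeled $0$. Let $W$ be the largest absolute value of a label, in the absolute value of our setting. We must show that $W=0$.

Take an edge $(\lambda_i,\mu_j)=(\sigma\lambda_1,\sigma\mu_1)$. Applying $\sigma^{-1}$ to the relation gives a new one, in which $\lambda_1$ has coefficient $\ell_i$ and $\mu_1$ has coefficient $m_j$. By Lemma~\ref{lem:large},
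\[
|\ell_i+m_j|\cdot|Q|\le NCW.
\]
So adjacent labels differ by at most $NCW/|Q|$. Every vertex is fewer than $N$ steps from a vertex labeled $0$, whence $W\le N^2CW/|Q|$. Since $|Q|>N^2C$, this forces $W=0$.
\end{proof}

When $Q$ is an indeterminate, the blocks come from a common decomposition of $f_+$ and $f_-$.

\begin{lemma}\label{lem:decomp}
In setting {\rm(T)}, we have $z_b=(\tau_+-\tau_-)/s$ for all $b$. Moreover, $f_\pm=g\circ h_\pm$ for some normalized $g,h_+,h_-$ with $\deg g=s$.
\end{lemma}

\begin{proof}
The roots of $P_\pm$ are integral over $\C[T]$, so any $\Gamma$-invariant polynomial expression in them lies in $\C[T]$. The coefficients of $\prod_b(X-z_b)$ are of this kind and have absolute value at most $1$, so they are constants. Thus the $z_b$ lie in $\C$. Being conjugate, they are equal, and their sum is $\tau_+-\tau_-$.

Now let $y_b=\sum_{i\in I_b}\lambda_i$. These elements are conjugate, and they satisfy $|y_1-T|\le1$ and $|y_b|\le1$ for $b\ge2$. The coefficients of $\prod_b(X-y_b)$ therefore have degree at most one in $T$, and we can write
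\[
\prod_b(X-y_b)=\alpha(X)-T\beta(X),\qquad\alpha,\beta\in\C[X].
\]
Here $\alpha$ is monic of degree $s$, and $\beta$ is monic of degree $s-1$ because $\sum_by_b=T+\tau_+$. A common root of $\alpha$ and $\beta$ would be a constant conjugate of $y_1$, which is impossible as $|y_1|>1$. So $g=\alpha/\beta$ is normalized of degree $s$, and $g(y_1)=T$.

An element of $\Gamma$ that fixes $\lambda_1$ preserves the first block, and so it fixes $y_1$. Since $T=f_+(\lambda_1)$, this gives $y_1\in\C(T,\lambda_1)=\C(\lambda_1)$, say $y_1=h_+(\lambda_1)$. For any nonzero $a\in\C[x]$ we have $|a(\lambda_1)|=|T|^{\deg a}$, so the inequality $|h_+(\lambda_1)-\lambda_1|\le1$ says that $h_+$ is normalized. Also $g(h_+(\lambda_1))=T=f_+(\lambda_1)$, and $\lambda_1$ is transcendental over $\C$, so $f_+=g\circ h_+$.

An element of $\Gamma$ that fixes $\mu_1$ also preserves the first block, and $|y_1-\mu_1|\le1$. The same reasoning gives $y_1=h_-(\mu_1)$ with $h_-$ normalized and $f_-=g\circ h_-$.
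\end{proof}

\begin{lemma}\label{lem:generic}
If $(f_+,f_-)$ is not obstructed, then the indeterminate $T$ is good. Suppose in addition that the pair is balanced. If, in setting {\rm(T)}, an integer combination $Z=\sum\ell_i\lambda_i+\sum m_j\mu_j$ lies in $\C$, then $Z=0$ and $\sum\ell_i$ is even.
\end{lemma}

\begin{proof}
If the pair is not balanced, then $T$ is good by Lemmas~\ref{lem:trace} and~\ref{lem:irred}. It remains to prove the last assertion, which implies that $T$ is good in the balanced case too. By \eqref{eq:comp}, the pair $(h_+,h_-)$ of Lemma~\ref{lem:decomp} is balanced, of degree $n_+/s=|I_1|$. This degree is even, since $(f_+,f_-)$ is not obstructed. The same lemma shows that all $z_b$ vanish.

A constant $Z$ equals its average over $\Gamma$, which by Lemma~\ref{lem:trace} is a rational multiple of $T+\tau_+$. Hence $Z=0$. By Lemma~\ref{lem:blocks}, $\sum\ell_i$ is a multiple of the even number $|I_1|$.
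\end{proof}

\subsection{Specializing the potential}\label{sec:proof}

From here on we write $\hat\lambda_i,\hat\mu_j$ for the roots in setting (T), and $\mathcal O$ for the ring they generate over $\C[T]$. By Lemma~\ref{lem:special} of the Appendix, each $Q\in\C$ has a specialization homomorphism $\pi_Q\colon\mathcal O\to\C$ that sends $T$ to $Q$ and carries these roots to the roots of $p_\pm-Qq_\pm$.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
For part 1, let $f_\pm=g\circ h_\pm$ with $(h_+,h_-)$ balanced of odd degree $d$. Choose $y\in\C$ with $g(y)=Q$. The $d$ solutions of $h_\pm(x)=y$, counted with multiplicity, are roots of $P_\pm$, and their sum is $y+\Tr h_\pm$. The two sums are equal. Their difference is a relation \eqref{eq:relation} with $\sum\ell_i=d$, so $Q$ is not good.

For part 2, suppose \eqref{eq:relation} holds at $Q$ with $\sum\ell_i$ odd. Match the roots using $\pi_Q$, and let $Z=\sum\ell_i\hat\lambda_i+\sum m_j\hat\mu_j$. Then $\pi_Q(Z)=0$, while $Z\ne0$ because $T$ is good. Lemma~\ref{lem:special} now bounds the degree of $Q$.

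For part 3 we work in setting (Z) or (P). After discarding finitely many $Q$, we may assume that Lemma~\ref{lem:large} applies, that $|Q|>N^2C$, and that $P_\pm$ are irreducible. If the pair is not balanced, the two ratios in Lemma~\ref{lem:trace} agree for at most one $Q$, and we are done.

So let the pair be balanced, and consider the finitely many elements
\[
Z_{I,J}=\sum_{i\in I}\hat\lambda_i-\sum_{j\in J}\hat\mu_j\in\mathcal O.
\]
If $Z_{I,J}\notin\C$ and $\omega\in\Omega$, then Lemma~\ref{lem:special}, applied to $Z_{I,J}-\omega$, shows that $\pi_Q(Z_{I,J})=\omega$ for only finitely many $Q$. Discard all these values as well.

Take a remaining $Q$, and form the blocks $(I_b,J_b)$ of $P_\pm$ over $\QQ$. All conjugates of $z_b$ are small, so $z_b\in\Omega$ by Lemma~\ref{lem:finite}. On the other hand, $z_b=\pi_Q(Z_{I,J})$ for some $I,J$ with $|I|=|I_b|$. By the choice of $Q$, this $Z_{I,J}$ is constant. Lemma~\ref{lem:generic} then shows that $Z_{I,J}=0$ and that $|I|$ is even. Thus every $z_b$ vanishes and every $|I_b|$ is even, and Lemma~\ref{lem:blocks} shows that $Q$ is good.
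\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Letting $x\to\infty$ in $S_{u,u}-S_{v,v}=0$ shows that cospectral indices have equal diagonal entries. So if $M(u,u)=M(v,v)$, a potential on $\{u,v\}$ that induces PGST must have the form $QD_{uv}$, and $u,v$ must already be cospectral for $M$. Parts 1 and 2 now follow from Theorem~\ref{thm:alg} and Lemma~\ref{lem:kron}.

For part 3, multiply $M$ and $Q$ by a common denominator of the entries of $M$. This rescales time, so it does not affect PGST. By parts 1 and 2 it does not affect obstruction either. Integers remain integers, and a prime power denominator remains a prime power or becomes $1$. We may therefore assume that $M$ has integer entries, and apply Lemma~\ref{lem:f}(3) and Theorem~\ref{thm:alg}(3). The corollary follows, since an adjacency matrix has zero diagonal.
\end{proof}

\section{Constructions}

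We first give explicit integer potentials for unbalanced pairs. We then show how to do without a potential.

\subsection{Explicit potentials}

\begin{lemma}\label{lem:resultant}
Let $M$ be a symmetric integer matrix with operator norm $\rho$, let $u,v$ be cospectral, and let $Q\ne0$ be an integer. If $|q_+(\lambda)|<1$ for every root $\lambda\in[-\rho,\rho]$ of $P_+$, then $P_+$ is irreducible over $\QQ$. The same holds for $P_-$ and $q_-$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:f}, the zeros and poles of $f_+$ lie in $[-\rho,\rho]$, and $f_+$ increases from $-\infty$ to $\infty$ on each of the $n_+$ intervals cut out by its poles. So all but one of the solutions of $f_+(x)=Q$ lie between a zero and a pole. If $P_+$ were reducible, it would have a nonconstant monic factor in $\Z[x]$ with all roots in $[-\rho,\rho]$. The product of $q_+(\lambda)$ over these roots is an integer. It is nonzero because $P_+$ and $q_+$ are coprime, and this contradicts the hypothesis.
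\end{proof}

\begin{theorem}\label{thm:explicit}
Let $M$ be a symmetric integer matrix with operator norm $\rho\ge1$, and let $u,v$ be cospectral. If $(f_+,f_-)$ is not balanced, then $M+QD_{uv}$ has PGST between $u$ and $v$ for every integer $Q$ with $|Q|>(2\rho)^{|V|}$.
\end{theorem}

\begin{proof}
A root $\lambda\in[-\rho,\rho]$ of $P_\pm$ satisfies $|q_\pm(\lambda)|=|p_\pm(\lambda)/Q|\le(2\rho)^{n_\pm}/|Q|<1$, so $P_\pm$ are irreducible. If the ratios in Lemma~\ref{lem:trace} were equal, then $n_+\ne n_-$ since the pair is not balanced, and
\[
|Q|\le|n_+\tau_--n_-\tau_+|\le2\rho\,n_+n_-\le2\rho\cdot2^{n_++n_--2}\le(2\rho)^{|V|}.
\]
So the ratios differ, and $Q$ is good.
\end{proof}

As in~\cite{GGKL}, changing the edge $uv$ separates the two traces.

\begin{corollary}\label{cor:edge}
Let $u,v$ be cospectral in a simple graph $G$ on $n$ nodes. Form $G^*$ by adding the edge $uv$ if it is absent and deleting it otherwise. In at least one of $G$ and $G^*$, every integer potential $Q$ on $u$ and $v$ with $|Q|>(2n)^n$ induces PGST between them.
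\end{corollary}

\begin{proof}
Adding the edge preserves cospectrality and replaces $f_\pm$ by $f_\pm\mp1$. This changes $\tau_+-\tau_-$ by $2$, so one of the two graphs has an unbalanced pair. That graph has an edge, so its norm satisfies $1\le\rho\le n$.
\end{proof}

For paths, where a transcendental potential was used in~\cite{KLY}, the bound can be made independent of the length.

\begin{theorem}\label{thm:path}
Let $n\ge2$, and let $Q$ be an integer with $|Q|\ge3$. The path on $n$ nodes with potential $Q$ on its endpoints has PGST between the endpoints.
\end{theorem}

\begin{proof}
For $n=2$ we have $f_\pm=x\mp1$, and for $n=3$ we have $f_+=(x^2-2)/x$ and $f_-=x$. Passing from $n$ to $n+2$ replaces each function $f=p/q$ by $x-1/f=(xp-q)/p$. This raises the degree by one, and it preserves both the trace and the polynomial $w=p^2-xpq+q^2$. So $w$ is always one of $2-x$, $2+x$, $4-x^2$ and $1$.

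A path has norm less than $2$. At a root $\lambda\in(-2,2)$ of $p-Qq$ we have
\[
q(\lambda)^2\,(Q^2-\lambda Q+1)=w(\lambda)\le4,\qquad Q^2-\lambda Q+1>(|Q|-1)^2\ge4.
\]
Thus $|q(\lambda)|<1$, and $P_\pm$ are irreducible by Lemma~\ref{lem:resultant}. For even $n$ we have $n_+=n_-$ and $\tau_\pm=\pm1$. For odd $n$ we have $n_+=n_-+1$ and $\tau_\pm=0$. In both cases Lemma~\ref{lem:trace} shows that $Q$ is good.
\end{proof}

\subsection{Removing the potential}\label{sec:nopot}

To \emph{attach} a graph $H$ at $u$ and $v$, we add two disjoint copies of $H$, join $u$ to every node of the first, and join $v$ to every node of the second. The original graph remains an induced subgraph, and no new path from $u$ to $v$ appears.

\begin{theorem}\label{thm:nopot}
Let $u,v$ be cospectral in a connected simple graph $G$. If $n_+=n_-$ is even, let $G'$ be obtained by attaching the complete graph on $|V(G)|$ nodes at $u$ and $v$. Otherwise let $G'=G$. Let $G_{c,k}$ be obtained from $G'$ by attaching the complete multipartite graph with $k$ parts of size $c$ at $u$ and $v$.

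For all but finitely many positive integers $c$, and all $k$ sufficiently large in terms of $G$ and $c$, the adjacency matrix of $G_{c,k}$ has PGST between $u$ and $v$.
\end{theorem}

The number of nodes of the multipartite graph will play the role of an integer potential for a new pair of functions. The next lemma keeps that pair from being obstructed.

\begin{lemma}\label{lem:indec}
Let $p/q$ be normalized of degree $n$, and suppose $p+q$ has simple roots. For all but finitely many $c$, the fraction
\[
F=\frac{(x+c)\,p}{p+q}
\]
is in lowest terms, is normalized of degree $n+1$, and is not a composition of two normalized functions of degree at least two.
\end{lemma}

\begin{proof}
Let $E$ be the set of roots of $p+q$, and assume $-c\notin E$. The first two claims are then clear. Expanding $q/(p+q)$ in partial fractions gives
\[
F=(x+c)\Bigl(1-\sum_{\eta\in E}\frac{a_\eta}{x-\eta}\Bigr),
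\]
where the $a_\eta$ do not depend on $c$. The finite poles of $F$ are the points of $E$, and they are simple.

Suppose $F=g\circ h$ with $\deg g\ge2$ and $d=\deg h\ge2$. As $g(y)-y$ is bounded at infinity, $F-h$ is bounded near every pole of $h$. So the finite poles of $h$ are simple and form a set $U\subset E$ of size $d-1$, and at these points $h$ has the same principal parts as $F$. Put $\psi_U=1-\sum_{\eta\in U}a_\eta/(x-\eta)$. The difference $h-(x+c)\psi_U$ has no finite poles and is bounded at infinity, so it is constant.

Since $\deg g\ge2$, the function $g$ has a finite pole $y$. The $d$ solutions of $h(x)=y$ are poles of $F$, and they are distinct because those poles are simple. Hence $(x+c)\psi_U$ is constant on a set $U'\subset E\setminus U$ of size $d$.

There are finitely many pairs $(U,U')$, and we claim that each has this property for at most one $c$. If it held for two values, then both $\psi_U$ and $x\psi_U$ would be constant on $U'$. Since $d\ge2$, this forces $\psi_U$ to vanish on $U'$. But $\psi_U$ is nonzero and its numerator has degree $d-1$, a contradiction.
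\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nopot}]
Attaching an $r$-regular graph on $m$ nodes subtracts $\frac{m}{x-r}I$ from $S(x)$. So it preserves cospectrality and replaces $f_\pm$ by $f_\pm-m/(x-r)$. If $r$ is a pole of neither function, both degrees increase by one. This applies to the complete graph, since $|V(G)|-1$ is not an eigenvalue of $G\setminus\{u,v\}$. From now on let $f_\pm=p_\pm/q_\pm$ be the functions of $G'$. They are distinct by Remark~\ref{rem:obstructed}, and their degrees $n_\pm$ are either different or both odd.

The polynomials $p_\pm+q_\pm$ have simple roots, by Lemma~\ref{lem:f} with $Q=-1$. Choose a positive integer $c$ for which Lemma~\ref{lem:indec} holds for both of
\[
F_\pm=\frac{(x+c)\,p_\pm}{p_\pm+q_\pm}=(x+c)\,\frac{f_\pm}{f_\pm+1}.
\]
Suppose $(F_+,F_-)$ were obstructed, say $F_\pm=g\circ h_\pm$. Then $n_+=n_-$, so $\deg F_\pm=n_\pm+1$ is even. As $\deg h_\pm$ is odd, $\deg g\ge2$. As $F_+\ne F_-$, Remark~\ref{rem:obstructed} gives $\deg h_\pm\ge3$. This contradicts Lemma~\ref{lem:indec}. By Theorem~\ref{thm:alg}(3), therefore, every sufficiently large integer $m$ is good for $(F_+,F_-)$.

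Now take $m=kc$. The multipartite graph is $(m-c)$-regular on $m$ nodes, so the functions of $G_{c,k}$ are
\[
f_\pm-\frac{m}{x-m+c}=\frac{(x+c)\,p_\pm-m\,(p_\pm+q_\pm)}{(x-m+c)\,q_\pm}.
\]
For large $k$, the number $m-c$ is not a root of $q_\pm$, and these fractions are in lowest terms. Their zeros are exactly the solutions of $F_\pm(x)=m$. Since $m$ is good for $(F_+,F_-)$, the value $0$ is good for the functions of $G_{c,k}$. Lemma~\ref{lem:kron} completes the proof.
\end{proof}

\section{Examples, discussion, and further questions}\label{sec:examples}

Our first example is a case that the trace criterion leaves undecided.

\begin{example}\label{ex:tree}
Consider the tree on the left, which is Example 5.2 of~\cite{EKL}.
\begin{center}
\begin{tikzpicture}[scale=0.8,dot/.style={circle,fill=black,inner sep=1.3pt}]
\foreach \s in {0,9}{
\begin{scope}[shift={(\s,0)}]
\draw (0,0)--(7,0) (5,0)--(5,1);
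\foreach \x in {0,...,7}{\node[dot] at (\x,0){};}
\node[dot] at (5,1){};
\node[below] at (3,-0.05){$u$};
\node[below] at (6,-0.05){$v$};
\end{scope}}
\foreach \x in {12,15}{
\draw (\x,0)--(\x-0.4,1)--(\x+0.4,1)--cycle;
\node[dot] at (\x-0.4,1){};
\node[dot] at (\x+0.4,1){};}
\end{tikzpicture}
\end{center}
Deleting $u$ and $v$ leaves an isolated node and two paths on three nodes, from which we compute
\[
f_\pm=x-\frac1x-\frac{x\pm1}{x^2-2}.
\]
Both functions have degree $4$ and trace $0$, which is why the tree had to be modified in~\cite{EKL}. By Remark~\ref{rem:obstructed} the pair is not obstructed. So the tree itself has PGST for every transcendental potential on $u$ and $v$, and for all but finitely many integer ones.
\end{example}

The next example answers the second question of~\cite{EKL} in the negative.

\begin{example}
Attaching a single edge at $u$ and $v$ gives the graph on the right in Example~\ref{ex:tree}. Its functions are
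\[
h_\pm=x-\frac1x-\frac{x\pm1}{x^2-2}-\frac2{x-1}.
\]
Both have degree $5$ and trace $1$, so no potential on $u$ and $v$ induces PGST. No automorphism takes $u$ to $v$, since only $v$ is adjacent to a leaf.

Now take two copies of this graph, join the two copies of $u$ by an edge, and do the same for $v$. The Schur complement onto one copy of $\{u,v\}$ is $S-S^{-1}$, so the new functions are $g\circ h_\pm$ with $g(y)=y-1/y$. Again no potential on $u$ and $v$ induces PGST. For transcendental $Q$ the polynomials $P_\pm$ are now irreducible of degree $10$, so the odd-degree test of~\cite{vB} does not detect the failure. In particular, the outer function $g$ cannot be omitted from Definition~\ref{def:obstructed}.
\end{example}

The third question has a positive answer.

\begin{example}
The graph of \cite[Example 5.3]{EKL} is a hexagon $a,u,b,a',v,b'$ with a pendant path of two further nodes at each of $a$ and $a'$. It is shown there that no potential on $u$ and $v$ induces PGST. Put potential $1$ on the two leaves. Then $M_{uv}$ consists of two copies of the matrix $J$ of a path on four nodes with potential $1$ on its last node, and
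\[
f_\pm=x-(e_1\pm e_2)^T(xI-J)^{-1}(e_1\pm e_2).
\]
The eigenvalues of $J$ are simple, and an eigenvector $\varphi$ with eigenvalue $\theta$ has $\varphi(1)\ne0$ and $\varphi(2)=\theta\varphi(1)$. So $\theta$ is a pole of $f_\pm$ unless $\theta=\mp1$. The polynomial $\phi_J=(x-1)(x^3-3x-1)$ vanishes at $1$ but not at $-1$. Hence $n_+=5$ and $n_-=4$. By Theorem~\ref{thm:explicit}, every large integer potential on $u$ and $v$ now induces PGST.
\end{example}

Neither restriction on the rationals in Theorem~\ref{thm:main}(3) can be dropped.

\begin{example}
For the endpoints of the path on three nodes, $f_+=x-2/x$ and $f_-=x$, and this pair is not obstructed. Let $Q=\lambda-2/\lambda$ with $\lambda>0$ rational. The roots of $P_+$ are $\lambda$ and $-2/\lambda$, and the root of $P_-$ is $Q$. Writing $\lambda^2/2=\ell_1/\ell_2$ in lowest terms, we find
\[
\ell_1\lambda+\ell_2(-2/\lambda)-(\ell_1+\ell_2)\,Q=0.
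\]
The $2$-adic valuation of $\lambda^2/2$ is odd, so exactly one of $\ell_1,\ell_2$ is even, and there is no PGST. The choice $\lambda=2^i$ gives an unbounded set of dyadic potentials that fail. The choice $\lambda=2^i5^j$ with $i,j\in\Z$ gives a set of terminating decimals that fail and are dense in $\R$. By contrast, each bounded interval contains only finitely many dyadic potentials that fail.
\end{example}

Several questions remain. Our bounds on the potential are explicit only for unbalanced pairs. Does a bound like that of Theorem~\ref{thm:explicit} hold for all unobstructed pairs? We also do not know whether every cospectral pair in a connected graph admits PGST when the potential may be placed on all nodes and the graph is left unchanged. Finally, the graphs of Theorem~\ref{thm:nopot} are dense, and it would be interesting to achieve the same result by attaching trees.

\section{Appendix}

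We prove the specialization lemma used in Section~\ref{sec:proof}, keeping the notation introduced there.

\begin{lemma}\label{lem:special}
For every $Q\in\C$ there is a $\C$-algebra homomorphism $\pi_Q\colon\mathcal O\to\C$ with $\pi_Q(T)=Q$. It maps the lists $(\hat\lambda_i)$ and $(\hat\mu_j)$ to the lists of roots of $p_+-Qq_+$ and $p_--Qq_-$, with multiplicity. Fix one such map for each $Q$, and let $Z\in\mathcal O$ be nonzero.
\begin{enumerate}
\item There are only finitely many $Q$ with $\pi_Q(Z)=0$.
\item If $f_\pm\in\F(x)$ and $Z$ is an integer combination of the $\hat\lambda_i$ and $\hat\mu_j$, then each such $Q$ is algebraic of degree at most $n_+!\,n_-!$ over $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\mathcal O$ is integral over $\C[T]$, so it has a maximal ideal lying over $(T-Q)$. The quotient is algebraic over $\C$, hence equal to $\C$, and this defines $\pi_Q$. The statement about roots follows by applying $\pi_Q$ to the factorizations of $p_\pm-Tq_\pm$ into linear factors.

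The ring $\mathcal O$ is stable under $\Gamma$. The norm $\nu(T)=\prod_{\sigma\in\Gamma}\sigma Z$ is a nonzero element of $\C[T]$ and a multiple of $Z$ in $\mathcal O$. So $\pi_Q(Z)=0$ implies $\nu(Q)=0$, which proves part 1.

For part 2, take the product instead over the Galois group of $(p_+-Tq_+)(p_--Tq_-)$ over $\F(T)$. This gives a nonzero $\nu\in\F[T]$, and again $\nu(Q)=0$. There are at most $n_+!\,n_-!$ factors. Each is an integer combination of the roots, so it has absolute value at most $|T|$ by Lemma~\ref{lem:large}. Hence $\deg\nu\le n_+!\,n_-!$.
\end{proof}

\end{document}
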